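\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\txi}{\widetilde{\xi}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sharp conditions for the microscopic convergence of characteristic polynomials of random permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
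\maketitle

\begin{abstract}
We consider permutation matrices drawn from an arbitrary central measure on virtual permutations, and their modifications with i.i.d.\ uniform entries on the unit circle. Bahier proved that their rescaled characteristic polynomials converge to an explicit entire function if the cycle frequencies decay exponentially and, in the unmodified case, if the angle is of finite type. We replace these assumptions by necessary and sufficient conditions. For modified matrices, almost sure convergence holds exactly when the frequencies sum to one and have finite entropy. For permutation matrices, convergence in law at an irrational angle is decided by the mean trace of the resolvent at a single point. Under Ewens measures it holds if and only if the continued fraction denominators of the angle satisfy $\log q_{k+1}=o(q_k)$. We also find the exact condition for the Ewens--Pitman measures, and a central measure for which convergence fails at every irrational angle.
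\end{abstract}

\section{Introduction}

\subsection{Characteristic polynomials at microscopic scale}

Since the work of Keating and Snaith \cite{KS}, characteristic polynomials of random unitary matrices have served as models for the Riemann zeta function. For permutation matrices, their behavior at a point of the unit circle depends on how well this point is approximated by roots of unity.

On the macroscopic scale, Hambly, Keevash, O'Connell and Stark \cite{HKOS} prove a central limit theorem for the logarithm of the characteristic polynomial of a uniform permutation matrix, at angles of finite type. Dang and Zeindler \cite{DZ} treat several angles and Ewens measures. Cook and Zeitouni \cite{CZ} find the order of the maximum on the circle, separating major and minor arcs.

On the microscopic scale, Chhaibi, Najnudel and Nikeghbali \cite{CNN} obtain a limiting entire function for the Circular Unitary Ensemble. Other ensembles are studied in \cite{CHNNR,VV}, and Najnudel and Nikeghbali \cite{NN22} give general sufficient conditions for convergence in law in terms of the zeros. The limiting eigenvalue process of modified permutation matrices is identified in \cite{NN13}. The closest work to ours is that of Bahier \cite{B}. He proves the convergence of the characteristic polynomial for central measures with exponential decay: almost surely for modified permutation matrices, and in law, at angles of finite type, for permutation matrices. Tsou \cite{T} proves the convergence of the eigenvalue process under Ewens measures at angles of finite type, and expresses doubt that it extends to arbitrary Liouville angles.

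This paper determines the exact range of validity of Bahier's theorem. More precisely:
\begin{itemize}
\item We give a necessary and sufficient condition for each of its two parts, valid for all central measures and all irrational angles.
\item We translate the second condition into arithmetic terms. For all the measures considered in \cite{B} with infinitely many cycles, the only obstruction is one root of unity of too high multiplicity.
\item We find the exact Diophantine condition for the Ewens and Ewens--Pitman measures, and for several classes defined by a rate of decay.
\end{itemize}

\subsubsection*{Notations}

We write $\PP_y$, $\E_y$, $\V_y$ for conditioning on $y$. The arrow $\Longrightarrow$ stands for convergence in law of entire functions, for the topology of uniform convergence on compact sets. The distance from $x$ to $\Z$ is $\|x\|$, and $\N^*=\{1,2,\dots\}$. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if $A\ll B\ll A$. Throughout, $\alpha\in(0,1)$ is irrational and $r_k/q_k$, $k\ge0$, are the convergents of its continued fraction. It is of finite type if and only if $\log q_{k+1}=O(\log q_k)$.

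\subsection{Main results and outline of the paper}

Central measures on virtual permutations correspond to distributions $p$ on
\[\nabla=\Big\{(y_j)_{j\ge1}:\ y_1\ge y_2\ge\dots\ge0,\ \sum_j y_j\le1\Big\}.\]
Let $y$ have law $p$, and set $y_0=\sum_{j\ge1}y_j$. Let $(\sigma_n)$ be the associated virtual permutation, and $\ell_{n,j}$ the length of the cycle of $\sigma_n$ with asymptotic frequency $y_j$. Let $M_n$ and $\widetilde M_n$ be the permutation matrices and the modified permutation matrices, coupled as in \cite{B} (see Section~\ref{sec:gen}). We study
\[\txi_n(z)=\frac{\det(\e^{2i\pi z/n}I-\widetilde M_n)}{\det(I-\widetilde M_n)},\qquad
\xi_{n,\alpha}(z)=\frac{\det(\e^{2i\pi(\alpha+z/n)}I-M_n)}{\det(\e^{2i\pi\alpha}I-M_n)}.\]
With $(u_j)$ the i.i.d.\ uniform variables on the unit circle given by the coupling, the limits are
\[\txi_\infty(z)=\lim_{J\to\infty}\prod_{j=1}^J\frac{\e^{2i\pi zy_j}-u_j}{1-u_j},\qquad
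\xi_{\infty,\alpha}(z)=\e^{\pi(1-y_0)(i+\cot\pi\alpha)z}\,\txi_\infty(z).\]
The product need not converge absolutely, but it defines an entire function for every $p$ (Lemma~\ref{lem:limit}). We say that $\alpha$ is \textbf{admissible} for $p$ if $\xi_{n,\alpha}\Longrightarrow\xi_{\infty,\alpha}$. We say that $p$ is \textbf{non-degenerate} if, almost surely, $y_1+\dots+y_J<1$ for all $J$. Finally, set $w_n=\e^{2i\pi\alpha-2\pi/n}$ and
\begin{equation}\label{eq:Delta}
\Delta_n=\sum_{j\ge1}\sum_{m\ge1}y_jw_n^m\,(1-y_j+y_jw_n^m)^{n-1}.
\end{equation}
When $y_0=1$, one has $1+\Delta_n=\E_y\big[\frac1n\mathrm{Tr}(I-w_nM_n)^{-1}\big]$.

\begin{theorem}\label{thm:main}
Let $p$ be any distribution on $\nabla$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely on the event
\[\Big\{y_0=1\ \text{ and }\ \sum_{j\ge1}y_j\log(1/y_j)<\infty\Big\},\]
$\txi_n$ converges to $\txi_\infty$ uniformly on compact sets. Almost surely outside this event, $\limsup_n|\txi_n'(0)|=\infty$.

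The sequence $(\txi_n)$ converges in probability if and only if $y_0=1$ almost surely, and its limit is then $\txi_\infty$. In all cases,
\[\txi_n(z)\Longrightarrow\txi_\infty(z)\,\e^{i\pi(1-y_0)z}\lim_{A\to\infty}\prod_{x\in\mathcal P,\,|x|\le A}\Big(1-\frac zx\Big),\]
where, given $y$ and $(u_j)$, $\mathcal P$ is a Poisson process of intensity $1-y_0$ on the real line.
\item An irrational $\alpha$ is admissible for $p$ if and only if $p$ is non-degenerate and $\Delta_n\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
The convergence in law in (i) is included for completeness; it is close in spirit to \cite{NN22}, and its Poisson factor comes from \cite{B}. Non-degeneracy is used implicitly in \cite{B}: for $y=(1,0,\dots)$, the sequence $(\xi_{n,\alpha})$ is deterministic and has no limit.
\end{remark}

To make (ii) arithmetic, we introduce
\[\kappa(x)=\sum_{j\ge1}\min(1,xy_j),\qquad N(t)=\#\{j\ge1:y_j\ge t\},\qquad m_n(q)=\sum_{j\ge1}\PP_y(\ell_{n,j}\in q\N^*).\]
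The first two functions are familiar from infinite urn schemes \cite{Ka}; if $y_0=1$, then $\kappa(n)$ is comparable to the conditional mean number of cycles of $\sigma_n$. For $q\ge2$, $m_n(q)$ is the conditional mean multiplicity of a primitive $q$-th root of unity as an eigenvalue of $M_n$. Let $k(n)$ be the largest $k$ such that $q_k\le\sqrt n$.

\begin{theorem}\label{thm:arith}
Let $p$ be non-degenerate.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa(q_{k+1})=o(\sqrt{q_k})$ almost surely, then $\alpha$ is admissible.
\item If $\alpha$ is admissible, then $N(q_k/q_{k+1})/q_k\to0$ in probability.
\item Assume that $y_j=o(j^{-12})$ almost surely. Then $\alpha$ is admissible if and only if
\begin{equation}\label{eq:single}
\frac{m_n(q_{k(n)})}{1+n\,|\alpha-r_{k(n)}/q_{k(n)}|}\longrightarrow0\quad\text{in probability.}
\end{equation}
\end{enumerate}
\end{theorem}

Point (iii) covers exponential decay, that is $y_j=O(r^j)$ almost surely for some $r<1$. We have not optimized the exponent $12$. For general slowly decaying frequencies, our exact criterion remains the analytic one of Theorem~\ref{thm:main}. The next two results show that the orders $q_k$ in (ii) and $\sqrt{q_k}$ in (i) are both attained.

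\begin{theorem}\label{thm:ewens}
Let $p$ be the Poisson--Dirichlet distribution $\mathrm{PD}(a,\theta)$, with $0\le a<1$ and $\theta>-a$. Then $\alpha$ is admissible if and only if
\[\log q_{k+1}=o(q_k)\quad\text{when }a=0\text{ (Ewens measures)},\qquad q_{k+1}^{\,a}=o(q_k)\quad\text{when }a>0.\]
If this condition fails, $(\xi_{n,\alpha})$ has no limit in law.
\end{theorem}

\begin{cor}\label{cor:classes}
An irrational $\alpha$ is admissible for all the non-degenerate distributions
\begin{enumerate}[label=(\roman*)]
\item with exponential decay, if and only if $\log q_{k+1}=o(\sqrt{q_k})$;
\item with $y_j=O(j^{-\gamma})$ a.s., where $\gamma>2$ is given, if and only if $q_{k+1}=o(q_k^{\gamma/2})$;
\item with $y_j=o(j^{-2})$ a.s., if and only if $q_{k+1}/q_k$ is bounded.
\end{enumerate}
Moreover, there is a deterministic $y$, with $y_0=1$ and $y_j\asymp j^{-2}$, for which no irrational number is admissible.
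\end{cor}

Section~\ref{sec:gen} recalls the model and gives three lemmas on cycle lengths. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:arith} in Section~\ref{sec:arith}. Section~\ref{sec:particular} contains the proofs of Theorem~\ref{thm:ewens} and Corollary~\ref{cor:classes}.

\section{Random permutations and their cycle lengths}\label{sec:gen}

We need only the following description of the coupling of \cite[Sections 2 and 5]{B}. Given $y$, let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ labels, equal to $j\ge1$ with probability $y_j$ and to $0$ with probability $1-y_0$. The supports of the cycles of $\sigma_n$ are the non-empty sets $\{k\le n:\zeta_k=j\}$, $j\ge1$, and the singletons $\{k\}$ with $k\le n$ and $\zeta_k=0$. We put
\[\ell_{n,j}=\#\{k\le n:\zeta_k=j\},\quad y_j^{(n)}=\frac{\ell_{n,j}}n,\quad d_n=\#\{k\le n:\zeta_k=0\},\quad \tau_J=\sum_{j>J}y_j.\]
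Almost surely, $y_j^{(n)}\to y_j$ and $d_n/n\to1-y_0$.

The product of the non-zero entries of $\widetilde M_n$ along a cycle does not depend on $n$. It is $u_j=\e^{-2i\pi\phi_j}$ for the cycle with label $j\ge1$, and $\e^{-2i\pi\phi'_k}$ for a fixed point $k$ with label $0$. The $\phi_j$ and $\phi'_k$ are i.i.d., uniform on $(0,1)$, and independent of $(y,\zeta)$. For $t>0$ and $\phi\notin\Z$, let
\[F_{t,\phi}(z)=\frac{\e^{2i\pi(tz+\phi)}-1}{\e^{2i\pi\phi}-1}=\e^{i\pi tz}\big(\cos\pi tz+\cot(\pi\phi)\sin\pi tz\big),\]
and let $F_{0,\phi}=1$ for all $\phi$. Then
\begin{equation}\label{eq:products}
\txi_n=\prod_{j\ge1}F_{y_j^{(n)},\phi_j}\prod_{k\le n:\,\zeta_k=0}F_{1/n,\phi'_k},\qquad
\xi_{n,\alpha}=F_{1/n,\alpha}^{\,d_n}\prod_{j\ge1}F_{y_j^{(n)},\alpha\ell_{n,j}}.
\end{equation}
We often use that $y_j\le1/2$ for $j\ge2$.

\begin{lem}\label{lem:var}
For $J\ge1$ and $f:\{0,\dots,n\}\to\C$ with $f(0)=0$,
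\[\V_y\Big(\sum_{j>J}f(\ell_{n,j})\Big)\le3\sum_{j>J}\E_y|f(\ell_{n,j})|^2.\]
\end{lem}
\begin{proof}
By dominated convergence, it suffices to treat a finite set of indices $j\ge2$ with $y_j>0$. We use the classical Hoeffding decomposition. Let $\chi_{j,k}=(\one_{\zeta_k=j}-y_j)/\sqrt{y_j(1-y_j)}$ and $\chi_{j,S}=\prod_{k\in S}\chi_{j,k}$. We have an orthonormal expansion $f(\ell_{n,j})=\sum_{S\subset\{1,\dots,n\}}b_{j,S}\chi_{j,S}$. Terms with different sets $S$ are orthogonal, even for different $j$. For $i\ne j$, we have $\E_y[\chi_{i,S}\chi_{j,S}]=(-\sqrt{\lambda_i\lambda_j})^{|S|}$, where $\lambda_j=y_j/(1-y_j)\le\min(1,2y_j)$. For $S\neq\emptyset$, the Cauchy--Schwarz inequality gives
\[\E_y\Big|\sum_jb_{j,S}\chi_{j,S}\Big|^2\le\Big(1+\sum_j\lambda_j^{|S|}\Big)\sum_j|b_{j,S}|^2\le3\sum_j|b_{j,S}|^2.\]
It remains to sum over $S$.
\end{proof}

The next lemma refines a binomial estimate of \cite[Section 3.2]{B}. A set of integers is \emph{$q$-separated} if its distinct elements differ by at least $q$.

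\begin{lem}\label{lem:bin}
Let $B$ be binomial with parameters $n,t$, let $s^2=nt(1-t)$, and let $q,h\in\N^*$. The following hold with absolute constants.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is $q$-separated, $\PP(B\in A)\le\frac1q+O(\frac1{1+s})$. Moreover, $\PP(B\in q\N^*)=\frac1q+O(\frac1{1+s})$.
\item For any $A\subset\Z$, $\PP(B\in A)\ll(\frac1h+\frac1{1+s})\max_I\#(A\cap I)$, where $I$ ranges over the intervals of $h$ consecutive integers.
\item If $t\le1/2$, then $\PP(B\in q\N^*)\ll q^{-1/2}\min(1,nt/q)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\ell\mapsto\PP(B=\ell)$ is unimodal, with maximum $O(1/(1+s))$. Hence its total variation is $O(1/(1+s))$. For $\ell$ in an interval $I$ of integers, $|\PP(B=\ell)-\PP(B\in I)/\#I|$ is at most the variation of this function on $I$. Summing over the disjoint intervals $[\ell,\ell+q-1]$, with $\ell\in A$ or $\ell\in q\Z$, gives (a); the atom at $0$ goes into the error term. Summing over a tiling of $\Z$ by intervals of $h$ integers gives (b).

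If $t\le1/2$, then $\PP(B=\ell)\ll(1+\ell)^{-1/2}$. This follows from the bound on the maximum if $\ell\le2nt$, and from Chebyshev's inequality otherwise. So the variation on $[q-1,\infty)$ is $O(q^{-1/2})$, and every $q$-separated subset of $[q-1,\infty)$ has probability $O(q^{-1/2})$. This gives the first bound in (c). For the second one, let $B'$ be binomial with parameters $n-1,t$, and write
\[\PP(B\in q\N^*)\le\frac1q\E[B\one_{B\in q\N^*}]=\frac{nt}q\PP(B'+1\in q\N^*)\ll\frac{nt}q\,q^{-1/2}.\qedhere\]
\end{proof}

The last lemma of this section is taken from \cite[Section 3.2]{B}.

\begin{lem}\label{lem:phases}
Fix $y$ and $J$ with $y_J>0$ and $y_1+\dots+y_J<1$. Under $\PP_y$, the vector $(y_j^{(n)},\alpha\ell_{n,j}\bmod1)_{j\le J}$ converges in law to $(y_j,\phi_j)_{j\le J}$.
\end{lem}
\begin{proof}
For a non-zero integer vector $(m_j)_{j\le J}$, the corresponding Fourier coefficient of the phases is $(1-\sum_{j\le J}y_j+\sum_{j\le J}y_j\e^{2i\pi m_j\alpha})^n$. The number in parentheses has modulus less than one.
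\end{proof}

\section{Proof of the main theorem}\label{sec:main}

As in \cite{B}, we split the products \eqref{eq:products} into the factors $j\le J$ and a tail. For random variables $X_{n,J}$, we write $X_{n,J}\approx0$ if
\[\lim_{J\to\infty}\limsup_{n\to\infty}\PP(|X_{n,J}|>\varepsilon)=0\quad\text{for all }\varepsilon>0.\]
This holds if $\E_y|X_{n,J}|\approx0$, or if $\lim_J\limsup_n|X_{n,J}|=0$ almost surely. For variables that do not depend on $J$, it means convergence to $0$ in probability.

\begin{lem}\label{lem:prod}
For a finite family $(t_j,\phi_j)$ with $t_j>0$ and $\phi_j\notin\Z$, put
\[T=\sum t_j,\qquad S=\sum t_j\cot\pi\phi_j,\qquad V=\sum\frac{t_j^2}{\sin^2\pi\phi_j}.\]
For each $R>0$ there is a constant $C_R$ such that, if $V\le1/C_R$ and $|z|\le R$, then
\[\prod F_{t_j,\phi_j}(z)=\exp\big(\pi(iT+S)z+E(z)\big)\quad\text{with }|E(z)|\le C_RV.\]
\end{lem}
\begin{proof}
Let $c=\cot\pi\phi$ and $v=t^2/\sin^2\pi\phi=t^2(1+c^2)$, so that $t,t|c|\le\sqrt v$. For small $v$, we have $\cos\pi tz+c\sin\pi tz=1+\pi tcz+O_R(v)=\exp(\pi tcz+O_R(v))$. We multiply these estimates.
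\end{proof}

The variables $c_j=\cot\pi\phi_j$ are i.i.d.\ standard Cauchy. For $0<t\le1$, a direct integration gives
\begin{equation}\label{eq:cauchy}
\E\min\big(1,t^2(1+c_1^2)\big)\ll t,\qquad \E\min(1,t|c_1|)\asymp t\log(\e/t).
\end{equation}

\begin{lem}\label{lem:limit}
Almost surely, $\prod_{j\le J}F_{y_j,\phi_j}$ converges uniformly on compact sets to an entire function $\txi_\infty$, whose zeros are those of the factors. In particular these zeros are real, and $\PP(\txi_\infty(x)=0)=0$ for each fixed $x$.
\end{lem}
\begin{proof}
Given $y$, the sum $\sum_{J<j\le J'}y_jc_j$ is a Cauchy variable of scale at most $\tau_J$. So $\sum y_jc_j$ converges in probability, hence almost surely by independence. By \eqref{eq:cauchy}, $\sum y_j^2(1+c_j^2)<\infty$ almost surely. Lemma~\ref{lem:prod} shows that the products over $J<j\le J'$ tend to $1$ uniformly on compact sets as $J,J'\to\infty$.
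\end{proof}

\subsection{Quotients related to modified permutation matrices}

Let $\gamma_k=c_{\zeta_k}$ if $\zeta_k\ge1$, and $\gamma_k=\cot\pi\phi'_k$ otherwise. Given $y$ and $(c_j)$, the $\gamma_k$ are i.i.d., and by \eqref{eq:products},
\begin{equation}\label{eq:deriv}
\txi_n'(0)=i\pi+\frac\pi n\sum_{k=1}^n\gamma_k.
\end{equation}
Thus almost sure convergence is governed by the strong law of large numbers.

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Let $T_{n,J},S_{n,J},V_{n,J}$ be the sums of Lemma~\ref{lem:prod} for the family $(y_j^{(n)},\phi_j)$, $j>J$, $\ell_{n,j}>0$. For fixed $J$, the product of the $F_{y_j^{(n)},\phi_j}$ over $j\le J$ converges almost surely to $\prod_{j\le J}F_{y_j,\phi_j}$.

\emph{Almost sure convergence.} By \eqref{eq:cauchy} and the three-series theorem, the events $\{\sum y_j|c_j|<\infty\}$ and $\{\sum y_j\log(1/y_j)<\infty\}$ agree up to a null set. Hence the event in the theorem is, up to a null set, the event that $|\gamma_1|$ has finite mean given $y$ and $(c_j)$.

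On this event, $d_n=0$ and the strong law gives
\[W_{n,J}:=\sum_{j>J}y_j^{(n)}(1+|c_j|)=\frac1n\sum_{k\le n}(1+|\gamma_k|)\one_{\zeta_k>J}\underset{n\to\infty}{\longrightarrow}\sum_{j>J}y_j(1+|c_j|).\]
The limit tends to $0$ as $J\to\infty$. Since $T_{n,J},|S_{n,J}|\le W_{n,J}$ and $V_{n,J}\le W_{n,J}^2$, Lemma~\ref{lem:prod} yields $\txi_n\to\txi_\infty$. Outside this event, the Borel--Cantelli lemma gives $\limsup|\gamma_n|/n=\infty$, so \eqref{eq:deriv} is unbounded.

\emph{Convergence in probability.} We have $\E_yT_{n,J}=\tau_J$, so $T_{n,J}\approx0$. Given the labels, $S_{n,J}$ is a Cauchy variable of scale $T_{n,J}$, and the mean of $\min(1,V_{n,J})$ is $O(T_{n,J})$ by \eqref{eq:cauchy}. So $S_{n,J}\approx0$ and $V_{n,J}\approx0$. By Lemma~\ref{lem:prod}, $\prod_{j\ge1}F_{y_j^{(n)},\phi_j}\to\txi_\infty$ in probability, for every $p$. If $y_0=1$ almost surely, this product is $\txi_n$.

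On the other hand, condition on everything except the $\phi'_k$ with $n<k\le2n$. Then $\txi_{2n}'(0)-\txi_n'(0)$ is a constant plus a Cauchy variable of scale $\pi(d_{2n}-d_n)/(2n)$, and this scale tends to $\pi(1-y_0)/2$. So there is no convergence in probability if $\PP(y_0<1)>0$.

\emph{Convergence in law.} It is proved in \cite[Section 5.1]{B}, with no use of the decay of $y$, that if $d_n/n\to\lambda$, a product of $d_n$ independent factors $F_{1/n,\phi'_k}$ converges in law to $\e^{i\pi\lambda z}\lim_A\prod_{x\in\mathcal P,|x|\le A}(1-z/x)$, where $\mathcal P$ is a Poisson process of intensity $\lambda$. We apply this given $y$, $\zeta$ and $(u_j)$, and conclude by Slutsky's theorem.
\end{proof}

\subsection{Quotients related to permutation matrices}

We first dispose of the degenerate case.

\begin{prop}\label{prop:deg}
If $p$ is degenerate, $(\xi_{n,\alpha})$ has no limit in law.
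\end{prop}
\begin{proof}
Choose $J$ such that $\Omega_J=\{y_J>0,\ y_1+\dots+y_J=1\}$ has positive probability. For $\beta\in(0,1)$, let $\mathcal E_\beta$ be the $\sigma$-compact set of the functions $\prod_{j\le J}F_{t_j,\psi_j}$ with $t_j>0$, $\sum t_j=1$, $\psi_j\notin\Z$ and $\sum\psi_j\equiv\beta\bmod1$. These sets are disjoint, because $\e^{-2\pi x}\xi(-ix)/\xi(ix)\to(-1)^J\e^{2i\pi\beta}$ as $x\to+\infty$ for $\xi\in\mathcal E_\beta$.

Take a subsequence along which $n\alpha\to\beta\bmod1$. On $\Omega_J$, the $J$ phases $\alpha\ell_{n,j}$ add up to $n\alpha$, and Lemma~\ref{lem:phases} applies to the first $J-1$ of them. So, along this subsequence and given $\Omega_J$, $\xi_{n,\alpha}$ converges in law to a random element of $\mathcal E_\beta$. A limit law for the whole sequence would give mass at least $\PP(\Omega_J)$ to every $\mathcal E_\beta$, which is impossible.
\end{proof}

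From now on $p$ is non-degenerate. The idea is to look at the logarithmic derivative at $z=i$, where each cycle gives a bounded contribution. Its imaginary part controls $V$ and its real part controls $S$. They play the roles of the truncated variances and truncated means in the classical theory of triangular arrays \cite{GK}.

For $0<t\le1$, let $g(t,\phi)=t\cot\pi(\phi+it)$, and let $g(0,\phi)=0$. Then $F_{t,\phi}'(i)/F_{t,\phi}(i)=\pi(it+g(t,\phi))$, and
\begin{equation}\label{eq:series}
g(t,\phi)=-it\Big(1+2\sum_{m\ge1}\e^{2i\pi m(\phi+it)}\Big),\qquad\int_0^1g(t,\phi)\,\mathrm d\phi=-it.
\end{equation}

\begin{lem}\label{lem:g}
For $0<t\le1$, $\phi\notin\Z$ and $v=t^2/\sin^2\pi\phi$, we have, with absolute constants,
\[|g(t,\phi)|^2\ll\min(1,v)\asymp-\operatorname{Im}g(t,\phi),\qquad|g(t,\phi)-t\cot\pi\phi|\ll v.\]
\end{lem}
\begin{proof}
Let $Q=|\sin\pi(\phi+it)|^2=\sin^2\pi\phi+\sinh^2\pi t$, so that $t^2/Q\asymp\min(1,v)$. It suffices to note that
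\[|g|^2=\frac{t^2(\cos^2\pi\phi+\sinh^2\pi t)}Q,\quad-\operatorname{Im}g=\frac{t\sinh\pi t\cosh\pi t}Q,\quad|g-t\cot\pi\phi|=\frac{t\sinh\pi t}{|\sin\pi\phi|\sqrt Q}.\qedhere\]
\end{proof}

Put $g_n(\ell)=g(\ell/n,\alpha\ell)$ and
\[G_{n,J}=\sum_{j>J}g_n(\ell_{n,j}),\qquad U_{n,J}=-\operatorname{Im}G_{n,J}\ge0.\]

\begin{lem}\label{lem:G}
For $J\ge1$, we have $\V_y(U_{n,J})\le\V_y(G_{n,J})\ll\E_yU_{n,J}$. Moreover,
\begin{equation}\label{eq:key}
\E_yG_{n,J}+2i\Delta_n\approx0.
\end{equation}
\end{lem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:var} and~\ref{lem:g}. Let $\Delta_{n,j}$ be the inner sum in \eqref{eq:Delta}. From \eqref{eq:series} and the identity $\E_y[y_j^{(n)}x^{\ell_{n,j}}]=y_jx(1-y_j+y_jx)^{n-1}$, we get $\E_yg_n(\ell_{n,j})=-iy_j-2i\Delta_{n,j}$. As $g$ is bounded, Lemma~\ref{lem:phases} and \eqref{eq:series} show that $\Delta_{n,j}\to0$ for each $j$. Hence $\E_yG_{n,J}+2i\Delta_n\to-i\tau_J$ almost surely as $n\to\infty$.
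\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
By Proposition~\ref{prop:deg}, we may assume that $p$ is non-degenerate.

\emph{Sufficiency.} Assume $\Delta_n\to0$ in probability. By Lemma~\ref{lem:G}, $\E_yG_{n,J}\approx0$ and $\V_y(G_{n,J})\approx0$. So $G_{n,J}\approx0$ and $U_{n,J}\approx0$. Let $T,S,V$ be the sums of Lemma~\ref{lem:prod} for the family $(y_j^{(n)},\alpha\ell_{n,j})$, $j>J$, $\ell_{n,j}>0$. Lemma~\ref{lem:g} gives $\min(1,V)\ll U_{n,J}$ and $|S-G_{n,J}|\ll V$, and we have $\E_yT=\tau_J$. So $T,S,V\approx0$, and the product of the factors $j>J$ satisfies $\sup_{|z|\le R}|\prod_{j>J}-1|\approx0$ for all $R$.

By Lemmas~\ref{lem:phases} and~\ref{lem:prod}, the product of the other factors of $\xi_{n,\alpha}$ converges in law to
\[\e^{\pi(1-y_0)(i+\cot\pi\alpha)z}\prod_{j\le J}F_{y_j,\phi_j}(z),\]
which tends to $\xi_{\infty,\alpha}$ as $J\to\infty$. Letting $J=J_n\to\infty$ slowly enough, we get $\xi_{n,\alpha}\Longrightarrow\xi_{\infty,\alpha}$.

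\emph{Necessity, real part of $\Delta_n$.} Assume that $\alpha$ is admissible. Since $\xi_{\infty,\alpha}(i)\ne0$, the variable
\[\Gamma_n:=\frac{\xi_{n,\alpha}'(i)}{\pi\,\xi_{n,\alpha}(i)}-i=H_{n,J}+G_{n,J},\qquad H_{n,J}:=d_ng_n(1)+\sum_{j\le J}g_n(\ell_{n,j}),\]
converges in law to $\Gamma_\infty=(1-y_0)\cot\pi\alpha+\sum_jg(y_j,\phi_j)$. Let $H_{\infty,J}$ be the same expression with the sum restricted to $j\le J$. By Lemma~\ref{lem:phases}, $H_{n,J}$ converges in law to $H_{\infty,J}$ under $\PP_y$. All these variables have non-positive imaginary part, so
\[\lim_{J\to\infty}\lim_{n\to\infty}\E\big[\e^{\operatorname{Im}H_{n,J}}(1-\e^{-U_{n,J}})\big]=\lim_{J\to\infty}\big(\E\,\e^{\operatorname{Im}H_{\infty,J}}-\E\,\e^{\operatorname{Im}\Gamma_\infty}\big)=0.\]
As $\operatorname{Im}H_{n,J}\ge\operatorname{Im}\Gamma_n$ and $(\Gamma_n)$ is tight, we deduce $U_{n,J}\approx0$. Let $\mu=\E_yU_{n,J}$. Lemma~\ref{lem:G} and the Paley--Zygmund inequality give $\PP_y(U_{n,J}\ge\mu/2)\gg\mu/(1+\mu)$. Hence $\E_yU_{n,J}\approx0$, and \eqref{eq:key} shows that $\operatorname{Re}\Delta_n\to0$ in probability.

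\emph{Necessity, imaginary part of $\Delta_n$.} Let $D_n=2\operatorname{Im}\Delta_n$, which is a function of $y$. By Lemma~\ref{lem:G} and the previous step, $G_{n,J}-D_n\approx0$. Let $f$ be bounded and Lipschitz on $\C$. The bounded Lipschitz distance between two laws is invariant under translations, so $\E f(H_{n,J}+D_n)-\E f(H_{\infty,J}+D_n)\to0$ for each $J$. Letting $J\to\infty$, we obtain $\E f(\Gamma_n)-\E f(\Gamma_\infty+D_n)\to0$. Thus $\Gamma_\infty+D_n$ converges in law to $\Gamma_\infty$.

Given $y$, the $g(y_j,\phi_j)$ are independent, with mean $-iy_j$ and variance $O(y_j)$, by \eqref{eq:series}, Lemma~\ref{lem:g} and \eqref{eq:cauchy}. Therefore
\[X=\operatorname{Re}\Gamma_\infty-(1+\operatorname{Im}\Gamma_\infty)\cot\pi\alpha\]
is square integrable, $\E_yX=0$, and $X+D_n$ converges in law to $X$. In particular $(D_n)$ is tight. Let $(X,D)$ be a subsequential limit in law of $(X,D_n)$. For bounded continuous $f$, the identity $\E[Xf(D_n)]=0$ passes to the limit by uniform integrability, so $\E[X\mid D]=0$. Since $X+D$ has the law of $X$, the variable $D$ is square integrable and $\E X^2=\E(X+D)^2=\E X^2+\E D^2$. So $D=0$, and $D_n\to0$ in probability.
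\end{proof}

\section{Arithmetic form of the criterion}\label{sec:arith}

In this section $p$ is non-degenerate. We use the following standard facts \cite{Kh}:
\begin{equation}\label{eq:cf}
\frac1{2q_{k+1}}<|q_k\alpha-r_k|<\frac1{q_{k+1}},\qquad q_{k+2}\ge2q_k,\qquad\|\ell\alpha\|\ge|q_k\alpha-r_k|\ \text{ for }1\le\ell<q_{k+1}.
\end{equation}
We also use Legendre's theorem: if $|\alpha-r/\ell|<1/(2\ell^2)$, then $r/\ell$ is equal to a convergent. Let
\[\rho_n(\ell)=\min\Big(1,\frac\ell{n\|\ell\alpha\|}\Big),\qquad\rho_n(0)=0.\]
By Lemma~\ref{lem:g}, $|g_n(\ell)|\ll\rho_n(\ell)$. So, by \eqref{eq:key} and Theorem~\ref{thm:main}, $\alpha$ is admissible as soon as
\begin{equation}\label{eq:suff}
\sum_{j>J}\E_y\rho_n(\ell_{n,j})\approx0.
\end{equation}

We sort the cycle lengths in a way similar to the division into major and minor arcs in \cite{CZ}. Let $\cR_k\subset q_k\N^*$ be the set of $\ell\ge1$ such that the fraction with denominator $\ell$ nearest to $\alpha$ equals $r_k/q_k$. Let $\cN=\N^*\setminus\bigcup_k\cR_k$. Then
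\begin{equation}\label{eq:rho}
\rho_n(\ell)\le\omega_{n,k}:=\min\Big(1,\frac{2q_kq_{k+1}}n\Big)\ \text{ for }\ell\in\cR_k,\qquad\|\ell\alpha\|\ge\frac1{2\ell}\ \text{ for }\ell\in\cN.
\end{equation}

\begin{lem}\label{lem:lattice}
Let $q_k\le L<q_{k+1}$ and $t>0$. Among the integers $1\le\ell\le L$ with $\|\ell\alpha\|\le t$, at most $10Lt$ lie outside $\cR_k$, and at most $\min(L/q_k,2tq_{k+1})$ lie in $\cR_k$.
\end{lem}
\begin{proof}
Let $\varepsilon=|q_k\alpha-r_k|$. If $\ell=bq_k\in\cR_k$, then $\|\ell\alpha\|=b\varepsilon$, which gives the second claim. For the first one, we may assume $\varepsilon\le t$, by \eqref{eq:cf}. Let $\ell\notin\cR_k$ be counted, and let $r$ be the integer nearest to $\ell\alpha$. Then
\[m=\ell r_k-rq_k=q_k(\ell\alpha-r)-\ell(q_k\alpha-r_k)\]
is a non-zero integer with $|m|\le q_kt+L\varepsilon$. Two pairs $(\ell,r)$ with the same $m$ differ by a multiple of $(q_k,r_k)$. So each value of $m$ arises at most $1+\min(L/q_k,2t/\varepsilon)\le\min(2L/q_k,3t/\varepsilon)$ times. The total is at most $2q_kt\cdot2L/q_k+2L\varepsilon\cdot3t/\varepsilon=10Lt$.
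\end{proof}

All our obstructions come from the following lemma. Let $m_n^*(q)=\sum_{j\ge2}\PP_y(\ell_{n,j}\in q\N^*)$, and let $\mathcal D_{n,q}$ be the event that $\sigma_n$ has a cycle of length divisible by $q$.

\begin{lem}\label{lem:zeros}
Let $k,n\to\infty$ along a sequence of pairs.
\begin{enumerate}[label=(\alph*)]
\item If $\xi_{n,\alpha}\Longrightarrow\xi$ and $n(r_k/q_k-\alpha)\to x$, then $\PP(\xi(x)=0)\ge\limsup\PP(\mathcal D_{n,q_k})$.
\item If $\alpha$ is admissible and $n=O(q_kq_{k+1})$, then $m_n^*(q_k)\to0$ in probability.
\end{enumerate}
\end{lem}
\begin{proof}
On $\mathcal D_{n,q_k}$, the function $\xi_{n,\alpha}$ vanishes at $z_n=n(r_k/q_k-\alpha)$. In (a), $\xi_{n,\alpha}(z_n)$ converges in law to $\xi(x)$, and we apply the portmanteau theorem to $\{0\}$. In (b), $(z_n)$ is bounded, so (a) and Lemma~\ref{lem:limit} give $\PP(\mathcal D_{n,q_k})\to0$. By Lemma~\ref{lem:var} and the second moment method, $\PP_y(\mathcal D_{n,q})\ge m_n^*(q)/(3+m_n^*(q))$.
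\end{proof}

\begin{lem}\label{lem:reduction}
Fix $y$ such that $\kappa(x)=o(\sqrt x)$, and let $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item Put $R_{n,k}=\sum_{j\ge2}\E_y[\rho_n(\ell_{n,j})\one_{\ell_{n,j}\in\cR_k}]$. Then $\sum_{k\ne k(n)}R_{n,k}\to0$, and $R_{n,k}\ll\kappa(q_{k+1})/\sqrt{q_k}$ for all $k$.
\item The terms with $y_j\le n^{-3/4}$, and the events $\{\ell_{n,j}>2ny_j\}$ in the other terms, contribute $o(1)$ to $\sum_{j\ge2}\E_y[\rho_n(\ell_{n,j})\one_{\ell_{n,j}\in\cN}]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:rho} and Lemma~\ref{lem:bin} (c), $R_{n,k}\ll\omega_{n,k}\,q_k^{-1/2}\kappa(n/q_k)$. As $\kappa$ is non-decreasing and $\kappa(x)/x$ is non-increasing, $\omega_{n,k}\kappa(n/q_k)\le2\kappa(q_{k+1})$. This gives the second claim. Let $\varepsilon_n=\sup_{x\ge\sqrt n}\kappa(x)/\sqrt x$, which tends to $0$. For $k<k(n)$ we get $R_{n,k}\ll\varepsilon_nq_{k+1}/\sqrt n$, with $q_{k+1}\le\sqrt n$. For $k>k(n)$ we get $R_{n,k}\ll\varepsilon_nn^{1/4}q_k^{-1/2}$, with $q_k>\sqrt n$. Since $q_{k+2}\ge2q_k$, both sums are $O(\varepsilon_n)$.

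(b) On $\cN$ we have $\rho_n(\ell)\le2\ell^2/n$. So the terms with $y_j\le n^{-3/4}$ contribute at most
\[\sum_{y_j\le n^{-3/4}}2y_j(1+ny_j)\le4n^{-1/2}\kappa(n^{3/4})=o(1).\]
There are at most $n^{3/4}$ other terms. For each of them, $\PP_y(\ell_{n,j}>2ny_j)\le\exp(-n^{1/4}/3)$ by Chernoff's bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith} (i)]
Fix $y$ with $\kappa(q_{k+1})=o(\sqrt{q_k})$. By monotonicity, $\kappa(x)=o(\sqrt x)$. By Lemma~\ref{lem:reduction}, to prove \eqref{eq:suff} we only need to consider the $j>J$ with $y_j>n^{-3/4}$, and the values $\ell\in\cN$ with $\ell\le2ny_j$. For those, by \eqref{eq:rho},
\[\rho_n(\ell)\le\min\big(\mu_j,\,2y_j/\|\ell\alpha\|\big),\qquad\mu_j:=\min(1,8ny_j^2).\]
Let $A_0=\N^*$, and $A_k=\{\ell\ge1:\|\ell\alpha\|<1/(4q_k)\}$ for $k\ge1$. These sets decrease, and $A_k$ is $q_k$-separated by \eqref{eq:cf}. Let $K$ be the first $k$ with $8y_jq_{k+1}\ge\mu_j$. Either $\ell\in A_K$, or $\ell\in A_k\setminus A_{k+1}$ for some $k<K$. In both cases
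\[\rho_n(\ell)\le\sum_{k=0}^K\min(\mu_j,8y_jq_{k+1})\,\one_{\ell\in A_k}.\]
The coefficients add up to at most $5\mu_j$, since $q_{k+2}\ge2q_k$. By Lemma~\ref{lem:bin} (a), the contribution of $j$ is
\[\ll\sum_{k\ge0}\frac{\min(1,y_jq_{k+1})}{q_k}+\frac{\min(1,ny_j^2)}{\sqrt{ny_j}}.\]
The last term is at most $n^{-1/4}\min(1,\sqrt n\,y_j)$, whose sum over $j$ is $n^{-1/4}\kappa(\sqrt n)=o(1)$. The sum of the first term over $j>J$ does not depend on $n$. It tends to $0$ as $J\to\infty$, because $\sum_k\kappa(q_{k+1})/q_k<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith} (ii)]
Let $n=Aq_kq_{k+1}$, where $A$ is a large absolute integer. If $j\ge2$ and $y_j\ge q_k/q_{k+1}$, then $\V_y(\ell_{n,j})\ge Aq_k^2/2$. So $\PP_y(\ell_{n,j}\in q_k\N^*)\ge1/(2q_k)$ by Lemma~\ref{lem:bin} (a). Hence
\begin{equation}\label{eq:lower}
m_n^*(q_k)\ge\frac{N(q_k/q_{k+1})-1}{2q_k}\qquad\text{for }n=Aq_kq_{k+1},
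\end{equation}
and we conclude by Lemma~\ref{lem:zeros} (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith} (iii)]
Here $\kappa(x)=o(x^{1/12})$ almost surely. We first note that each of the two conditions implies
\begin{equation}\label{eq:N}
N(q_k/q_{k+1})/q_k\longrightarrow0\quad\text{in probability.}
\end{equation}
For admissibility, this is point (ii). Assume \eqref{eq:single}. If $q_{k+1}\le Aq_k$, then $N(q_k/q_{k+1})\le A$. Otherwise $n=Aq_kq_{k+1}$ satisfies $k(n)=k$ and $n|\alpha-r_k/q_k|\le A$, and we use \eqref{eq:lower}. We may therefore assume \eqref{eq:N}.

We show that the lengths in $\cN$ are negligible. Let $h=\lceil n^{1/8}\rceil$, and let $q\le h<q'$ be two consecutive denominators. Let $j\ge2$ with $y_j>n^{-3/4}$, so that $\V_y(\ell_{n,j})\gg h^2$. Two integers $\ell$ with $\|\ell\alpha\|\le t$ differ by an integer $m$ with $\|m\alpha\|\le2t$. Lemmas~\ref{lem:bin} (b) and~\ref{lem:lattice} thus give
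\[\PP_y(\|\alpha\ell_{n,j}\|\le t)\ll\frac1h+\min(t,1)+\frac1q\min\Big(1,\frac{tqq'}h\Big).\]
For $\ell\le2ny_j$ we have $\rho_n(\ell)\le\int_{2y_j}^\infty\one_{\|\ell\alpha\|\le t}\,2y_jt^{-2}\,\mathrm dt$. Using $\min(1,x)\le\sqrt x$, we get
\[\E_y\big[\rho_n(\ell_{n,j})\one_{\ell_{n,j}\le2ny_j}\big]\ll\frac1h+y_j\log\frac\e{y_j}+\frac1q\min\Big(1,\sqrt{\frac{y_jqq'}h}\Big).\]
The last term is at most $1/q$, and at most $h^{-1/2}$ if $y_j<q/q'$. There are at most $\kappa(n^{3/4})=o(h^{1/2})$ indices $j$ to consider. By Lemma~\ref{lem:reduction} (b) and \eqref{eq:N},
\[\sum_{j>J}\E_y\big[\rho_n(\ell_{n,j})\one_{\ell_{n,j}\in\cN}\big]\ll\sum_{j>J}y_j\log\frac\e{y_j}+\frac{N(q/q')}q+o(1)\approx0.\]

By Lemma~\ref{lem:reduction} (a), only the lengths in $\cR_k$ with $k=k(n)$ remain. Put $\delta=\alpha-r_k/q_k$. A multiple $\ell\le n$ of $q_k$ is in $\cR_k$ if and only if $\ell|\delta|<1/2$. In that case, since $\cot\pi x-1/(\pi x)$ is bounded for $|\operatorname{Re}x|\le1/2$ and $|\operatorname{Im}x|\le1$,
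\[g_n(\ell)=\frac\ell n\cot\pi\ell\Big(\delta+\frac in\Big)=\frac1{\pi(n\delta+i)}+O\Big(\frac\ell n\Big).\]
In the other case, $1/(n\delta+i)=O(\ell/n)$. The errors for $j>J$ have total mean $O(\tau_J)$. Moreover, $\PP_y(\ell_{n,j}\in q_k\N^*)\to0$ for each fixed $j$, by Lemma~\ref{lem:bin} (a). Therefore
\[\E_yG_{n,J}-\frac{m_n(q_k)}{\pi(n\delta+i)}\approx0.\]
By \eqref{eq:key}, $\Delta_n\to0$ in probability if and only if \eqref{eq:single} holds.
\end{proof}

\section{Particular central measures}\label{sec:particular}

\subsection{Ewens and Ewens--Pitman measures}

Under $\mathrm{PD}(a,\theta)$, the frequencies of the cycles, listed in order of appearance, are $W_j\prod_{i<j}(1-W_i)$, where the $W_i$ are independent with laws $\mathrm{Beta}(1-a,\theta+ia)$ \cite[Section 3.2]{P}. This distribution is non-degenerate and $y_0=1$. In this subsection, constants may depend on $a$ and $\theta$. Let $C_\ell$ be the number of $\ell$-cycles of $\sigma_n$.

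\begin{lem}\label{lem:moments}
For $\ell\le n/2$ we have $\E C_\ell\asymp n^a\ell^{-1-a}$. For $\ell,\ell'\le n/4$ we have
\[\E[C_\ell(C_{\ell'}-\one_{\ell=\ell'})]\ll\E C_\ell\,\E C_{\ell'}.\]
\end{lem}
\begin{proof}
Write $(x)_m=x(x+1)\cdots(x+m-1)$. A given set of size $\ell$ supports a cycle with probability $\E[W_1^{\ell-1}(1-W_1)^{n-\ell}]$. For a second disjoint set of size $\ell'$, this is multiplied by $\E[W_2^{\ell'-1}(1-W_2)^{n-\ell-\ell'}]$. The two expectations of the lemma are therefore
\[\binom n\ell\frac{(1-a)_{\ell-1}(\theta+a)_{n-\ell}}{(\theta+1)_{n-1}}\quad\text{and}\quad
\frac{n!\,(\theta+a)(1-a)_{\ell-1}(1-a)_{\ell'-1}(\theta+2a)_{n-\ell-\ell'}}{\ell!\,\ell'!\,(n-\ell-\ell')!\,(\theta+1)_{n-1}}.\]
Since $(x)_m/m!\asymp(m+1)^{x-1}$ for fixed $x>0$, they are of order $n^a\ell^{-1-a}$ and $n^{2a}(\ell\ell')^{-1-a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ewens}]
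Let $\kappa_0(x)=\log(1+x)$, and $\kappa_a(x)=x^a$ for $a>0$. The condition of the theorem reads $\eta_k:=\kappa_a(q_{k+1})/q_k\to0$.

\emph{Sufficiency.} For $0<\varepsilon\le1/2$, the mean number of $j>J$ with $\ell_{n,j}>\varepsilon n$ is at most $\E\tau_J/\varepsilon$. So \eqref{eq:suff} follows if we prove that
\begin{equation}\label{eq:EP}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\sum_{\ell\le\varepsilon n}n^a\ell^{-1-a}\rho_n(\ell)=0.
\end{equation}
For $1\le L\le n$, Lemma~\ref{lem:lattice} gives
\[\sum_{\ell\in\cN,\,\ell\le L}\rho_n(\ell)\le\int_{L/n}^\infty\#\{\ell\in\cN:\ell\le L,\ \|\ell\alpha\|\le t\}\,\frac L{nt^2}\,\mathrm dt\ll\frac{L^2}n\log\frac{\e n}L.\]
So the $\ell\in\cN\cap(L/2,L]$ contribute $O((L/n)^{1-a}\log(\e n/L))$ to the sum in \eqref{eq:EP}. Adding over $L=2^{-m}\varepsilon n$, $m\ge0$, gives $O(\varepsilon^{1-a}\log(1/\varepsilon))$.

By \eqref{eq:rho}, the $\ell\in\cR_k$ contribute $O(\omega_{n,k}\kappa_a(n/q_k)/q_k)$. Let $K$ be the first $k$ with $q_kq_{k+1}\ge n$. The terms $k\ge K$ add up to
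\[\ll\kappa_a(q_{K+1})\sum_{k\ge K}\frac1{q_k}\ll\eta_K.\]
With $b=\max(a,1/2)$, we have $\kappa_a(\lambda x)\ll\lambda^b\kappa_a(x)$ for $\lambda,x\ge1$. So the terms $k<K$ add up to
\[\ll\sum_{k<K}\eta_k\Big(\frac{q_kq_{k+1}}n\Big)^{1-b}\le\sum_{k<K}\eta_k\,2^{-(1-b)(K-1-k)}.\]
Both bounds tend to $0$ as $n\to\infty$, which proves \eqref{eq:EP}.

\emph{Necessity.} Assume that $\eta_k$ is bounded below along a subsequence. We may suppose that $r_k/q_k-\alpha$ has a constant sign $\pm$ along it. Fix $x>0$ and take $n=\lfloor x/|\alpha-r_k/q_k|\rfloor$, so that $n/q_k\asymp q_{k+1}$, with constants depending on $x$. Let $X$ be the number of cycles whose length is a multiple of $q_k$ not exceeding $n/4$. By Lemma~\ref{lem:moments}, for large $k$,
\[\E X\asymp\kappa_a(n/q_k)/q_k\asymp\eta_k,\qquad\E[X(X-1)]\ll(\E X)^2.\]
So $\PP(\mathcal D_{n,q_k})\ge(\E X)^2/\E X^2$ is bounded below.

If $\xi_{n,\alpha}\Longrightarrow\xi$, Lemma~\ref{lem:zeros} (a) then gives $\PP(\xi(\pm x)=0)>0$ for every $x>0$. Hence there are $c>0$ and infinitely many points in a compact set, each of which is a zero of $\xi$ with probability at least $c$. With probability at least $c$, infinitely many of them are zeros. This is impossible, since $\xi$ is entire and $\xi(0)=1$.
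\end{proof}

\begin{remark}
The same condition is necessary and sufficient for the convergence in law of the rescaled eigenangles near $\alpha$, that is of the zeros of $\xi_{n,\alpha}$, to a locally finite point process. Sufficiency follows from Hurwitz's theorem. For necessity, the argument above would give the limit a fixed atom at $\pm x$ for every $x>0$. This settles, for permutation matrices, the case of Liouville angles left aside in \cite{T}.
\end{remark}

\subsection{Measures with a prescribed rate of decay}

\begin{lem}\label{lem:clump}
Let $y$ be deterministic and non-degenerate. Assume that for infinitely many $k$ there is an integer $Q$ with $2\le Q\le q_{k+1}$ such that at least $\sqrt{q_k}$ of the $y_j$ are equal to $1/Q$. Then $\alpha$ is not admissible.
\end{lem}
\begin{proof}
Take $n=q_kQ\le q_kq_{k+1}$. If $y_j=1/Q$, then $\ell_{n,j}$ has mean and mode $q_k$, and variance at most $q_k$. By Chebyshev's inequality, $\PP(\ell_{n,j}=q_k)\gg q_k^{-1/2}$. So $m_n^*(q_k)\gg1$ for these $k$ when they are large, and Lemma~\ref{lem:zeros} (b) applies.
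\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
In the three classes, $\kappa(x)$ is respectively $O(\log x)$, $O(x^{1/\gamma})$ and $o(\sqrt x)$. So the conditions are sufficient, by Theorem~\ref{thm:arith} (i).

If one of them fails, there are a subsequence $(k_i)$ and $c>0$ such that, respectively,
\[\log q_{k_i+1}\ge c\sqrt{q_{k_i}},\qquad q_{k_i+1}\ge c\,q_{k_i}^{\gamma/2},\qquad q_{k_i+1}/q_{k_i}\to\infty.\]
Let $\nu_i=\lceil\sqrt{q_{k_i}}\rceil$. After extraction, we may assume that $\nu_{i+1}\ge2\nu_i$ and $\sum_i\nu_i/q_{k_i+1}\le1/2$. Let $y_2,y_3,\dots$ consist of successive blocks, the $i$-th being made of $\nu_i$ copies of $1/q_{k_i+1}$, and choose $y_1$ so that $y_0=1$. An index $j$ in the $i$-th block satisfies $j\le3\nu_i\le6\sqrt{q_{k_i}}$. Hence, respectively, $y_j\le\e^{-cj/6}$ for $j\ge2$, $y_j=O(j^{-\gamma})$, or $y_j=o(j^{-2})$. By Lemma~\ref{lem:clump}, $\alpha$ is not admissible for $y$.

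Finally, let $y$ consist of $2^i$ copies of $4^{-i}$ for each $i\ge1$. Then $y_0=1$ and $y_j\asymp j^{-2}$. Given any irrational $\alpha$ and $i\ge1$, choose $k$ with $q_k\le4^i<q_{k+1}$. Then $2^i\ge\sqrt{q_k}$, so Lemma~\ref{lem:clump} applies with $Q=4^i$.
\end{proof}

\end{document}
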